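\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\title{A short construction of a binary word with critical exponent $3$
avoiding abelian $4$-powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Currie, Mol, Rampersad, and Shallit proved by computer that some infinite
binary word of critical exponent $3$ avoids abelian $4$-powers. We give a
short proof by hand, using a word assembled from the blocks $011$, $101$,
and $0001$. We also derive by hand their lower bound $\Omega(1.172^n)$ on
the number of binary words of length $n$ without abelian $4$-powers.
\end{abstract}

\section{Introduction}

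Call two words \emph{abelian equivalent} if each letter occurs equally
often in both. An \emph{abelian $k$-power} is a concatenation of $k$
nonempty, pairwise abelian equivalent words. Over an alphabet of integers,
requiring only that the $k$ words have equal lengths and equal sums gives
an \emph{additive $k$-power}. The two notions agree over $\{0,1\}$, so we
speak only of abelian powers.

The study of abelian powers goes back to a question of
Erd\H{o}s~\cite{Erd61}. Dekking~\cite{Dek79} proved that abelian
$4$-powers can be avoided on two letters, by an argument about arithmetic
progressions modulo $5$. Currie~\cite{Cur04} extended the argument to a
substitution in which one letter has two possible images, and deduced that
exponentially many binary words avoid abelian $4$-powers.

Ordinary repetitions are measured by exponents. A word $w_1\cdots w_n$ has
\emph{period} $p\ge1$ if $w_j=w_{j+p}$ for $1\le j\le n-p$, and its
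\emph{exponent} is $n$ divided by its least period. A \emph{cube} is a
nonempty word $www$, and a \emph{$3^+$-power} is a word of exponent greater
than $3$. The \emph{critical exponent} of an infinite word is the supremum
of the exponents of its nonempty factors. Currie, Mol, Rampersad, and
Shallit~\cite{CMRS21} strengthened Dekking's theorem as follows.

\begin{theorem}\label{main1}
Some infinite word over $\{0,1\}$ has critical exponent $3$ and contains no
abelian (equivalently, additive) $4$-power.
\end{theorem}

Their proof, the only earlier one we know of, applies a $22$-uniform
morphism to a ternary fixed point. It excludes abelian $4$-powers by
computing $17104$ templates and running exhaustive searches, and it
excludes $3^+$-powers with the theorem prover Walnut.

We use a different word. Currie's substitution leaves a free choice at
every occurrence of one letter. We apply it to Dekking's word and let the
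Thue--Morse word make the choices. The new observation
(Lemma~\ref{ordinary}) is that the residues modulo $5$ that control abelian
$4$-powers also control $3^+$-powers. The only result we use without proof
is Thue's theorem~\cite{Thu12} that the fixed point
\[
{\bf t}=abbabaabbaab\cdots
\]
of the morphism $a\mapsto ab$, $b\mapsto ba$ contains no cubes.

The second main result of~\cite{CMRS21} is a lower bound $\Omega(1.172^n)$
for the number of words avoiding abelian $4$-powers, again obtained by
computer. We prove it in the following explicit form.

\begin{theorem}\label{main2}
For every $n\ge1$, at least $2^{11n/48}>1.172^n$ binary words of length $n$
contain no abelian $4$-power.
\end{theorem}

\section{A construction for Theorem~\ref{main1}}

Define morphisms $h:\{0,1\}^*\to\{0,1\}^*$ and
$\varphi:\{a,b,c\}^*\to\{0,1\}^*$ by
\begin{gather*}
h(0)=0001,\qquad h(1)=011,\\
\varphi(a)=011,\qquad \varphi(b)=101,\qquad \varphi(c)=0001.
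\end{gather*}
Let ${\bf d}=h^\omega(0)$ be Dekking's word. Form ${\bf y}$ from ${\bf d}$
by replacing every $1$ by $c$ and, for each $n$, the $n$th occurrence of
$0$ by the $n$th letter of ${\bf t}$. Our word is
${\bf x}=\varphi({\bf y})$:
\begin{align*}
{\bf d}&=0001\;0001\;0001\;011\cdots,\\
{\bf y}&=abbc\;abac\;abbc\;acc\cdots,\\
{\bf x}&=011\;101\;101\;0001\;011\;101\;011\;0001\cdots.
\end{align*}
Colouring the occurrences of a letter by a second sequence is a familiar
way to obtain small exponents; see~\cite{RSV19} for periodic colourings of
Sturmian words.

We call $011$, $101$, and $0001$ \emph{blocks}. Following Dekking, we
define the \emph{weight} of a binary word to be its number of $0$'s plus
twice its number of $1$'s, taken modulo $5$. In a finite or infinite
concatenation of blocks, \emph{position $i$} is the point just after the
first $i$ letters, and its \emph{state} $s_i$ is the weight of those $i$
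letters. Every block has weight $0$, so the states within a block are
always as follows:
\begin{equation}\label{states}
\begin{aligned}
\varphi(a):&\quad 0\xrightarrow{\ 0\ }1\xrightarrow{\ 1\ }3
  \xrightarrow{\ 1\ }0,\\
\varphi(b):&\quad 0\xrightarrow{\ 1\ }2\xrightarrow{\ 0\ }3
  \xrightarrow{\ 1\ }0,\\
\varphi(c):&\quad 0\xrightarrow{\ 0\ }1\xrightarrow{\ 0\ }2
  \xrightarrow{\ 0\ }3\xrightarrow{\ 1\ }0.
\end{aligned}
\end{equation}
In particular, \emph{the state $4$ never occurs}. On the other hand, a
five-term arithmetic progression modulo $5$ with nonzero difference takes
every value, including $4$. Both lemmas below rest on these two facts.

For a binary word $u$, let $\theta_1(u)$ be the set of words obtained by
replacing each $1$ by $0001$ and each $0$, independently, by $011$ or
$101$. Let $\theta_0(u)=\theta_1(\overline u)$, where $\overline u$ is $u$
with $0$ and $1$ exchanged. Our first lemma is due to Currie~\cite{Cur04},
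building on Dekking~\cite{Dek79}; we include a full proof.

\begin{lemma}\label{abelian}
If a finite or infinite binary word $u$ avoids abelian $4$-powers, then so
does every word in $\theta_0(u)$ or $\theta_1(u)$.
\end{lemma}

\begin{proof}
Since $\overline u$ also avoids abelian $4$-powers, it is enough to treat
$\theta_1$. Suppose that positions $i_0<\cdots<i_4$ cut out four abelian
equivalent factors of a word in $\theta_1(u)$. These factors have equal
weights, so $s_{i_0},\ldots,s_{i_4}$ is an arithmetic progression modulo
$5$. It omits $4$, so it is constant.

By~\eqref{states}, a position of state $0$ is a boundary between blocks, a
position of state $1$ is preceded in its block by exactly $0$, and a
position of state $2$ or $3$ is followed in its block by exactly $01$ or
$1$, respectively. Thus we can move all five positions to block boundaries
by sliding them in the same direction across the same word. Each of the
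four factors loses that word at one end and gains it at the other, so they
remain nonempty and abelian equivalent.

The four factors are now images of consecutive nonempty factors
$u_1,u_2,u_3,u_4$ of $u$. An image of a word with $p$ zeros and $q$ ones has
$p+3q$ zeros and $2p+q$ ones, and these two numbers determine $p$ and $q$.
Hence $u_1u_2u_3u_4$ is an abelian $4$-power, a contradiction.
\end{proof}

\begin{lemma}\label{ordinary}
If a word $y$ over $\{a,b,c\}$ contains no cubes, then $\varphi(y)$
contains no $3^+$-powers.
\end{lemma}

\begin{proof}
Suppose otherwise. Then for some $i\ge0$ and $p\ge1$, the factor of
$\varphi(y)$ between positions $i$ and $i+3p+1$ has period $p$. Its factors
of length $p$ are cyclic shifts of one another, so they have a common
weight $\delta$. That is,
\[
s_{j+p}=s_j+\delta\qquad(i\le j\le i+2p+1).
\]
Assume that $\delta\ne0$, and let $j\in\{i,i+1\}$. The residues
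$s_j,\ s_j+\delta,\ s_j+2\delta,\ s_j+3\delta$ are all states, so the value
$4$ must be taken by the fifth term $s_j+4\delta$. This holds for both
values of $j$, so $s_i=s_{i+1}$. But no letter has weight $0$. Therefore
$\delta=0$, and the walk $s_i\to s_{i+1}\to\cdots\to s_{i+3p}$ consists of
one closed walk traversed three times.

Label the steps $1\to3$, $0\to2$, and $1\to2$ by $a$, $b$, and $c$,
respectively. By~\eqref{states}, each block $\varphi(\ell)$ has exactly one
labelled step, and its label is $\ell$. So the labels along the whole walk
$s_0\to s_1\to\cdots$ spell $y$. The unlabelled steps form the path
$2\to3\to0\to1$, so our closed walk includes a labelled step. Its labels
thus spell a nonempty word $w$, and $www$ is a factor of $y$, a
contradiction.
\end{proof}

\begin{theorem}\label{word}
The word ${\bf x}$ avoids abelian $4$-powers and has critical exponent $3$.
\end{theorem}

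\begin{proof}
Since $h(u)\in\theta_0(u)$, Lemma~\ref{abelian} shows by induction that
every $h^n(0)$ avoids abelian $4$-powers. Hence so does ${\bf d}$, and by
the same lemma so does ${\bf x}\in\theta_1({\bf d})$.

Both $h(0)$ and $h(1)$ begin with $0$ and have at most two $1$'s, so
${\bf d}$ avoids $111$ and ${\bf y}$ avoids $ccc$. A cube in ${\bf y}$
would therefore contain $a$ or $b$, and erasing the $c$'s would turn it
into a cube in ${\bf t}$. So ${\bf y}$ contains no cubes, and ${\bf x}$
contains no $3^+$-powers by Lemma~\ref{ordinary}. Finally, ${\bf x}$
contains $000$.
\end{proof}

This proves Theorem~\ref{main1}. Any infinite cube-free word over $\{a,b\}$
would serve in place of ${\bf t}$.

\section{A construction for Theorem~\ref{main2}}

As in~\cite{CMRS21}, we compose the substitutions $\theta_0$ and
$\theta_1$. We apply $\theta_1$ many times, then $\theta_0$, then
$\theta_1$; this order is taken from Table~1 of that paper. An exact count
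replaces the numerical computation.

Say that a set $S$ of binary words has \emph{type} $(p,q)$ if each member
has $p$ zeros and $q$ ones, and write $\theta_i(S)$ for the union of the
sets $\theta_i(u)$ with $u\in S$. No block is a prefix of another, so a
word of $\theta_i(S)$ determines both its preimage and the choices made.
Consequently, for $S$ of type $(p,q)$,
\begin{equation}\label{count}
\begin{aligned}
\theta_0(S)&\text{ has type }(3p+q,\ p+2q)\text{ and size }2^q|S|,\\
\theta_1(S)&\text{ has type }(p+3q,\ 2p+q)\text{ and size }2^p|S|.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $N(n)$ count the binary words of length $n$ that avoid abelian
$4$-powers. Put $S_0=\{0\}$ and $S_{k+1}=\theta_1(S_k)$, and let
$(p_k,q_k)$ be the type of $S_k$. Since $q_0=0$ and $q_{k+1}=2p_k+q_k$,
induction using~\eqref{count} gives $|S_k|=2^{q_k/2}$. By~\eqref{count}
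again, $\theta_1(\theta_0(S_k))$ consists of $2^{e_k}$ words of length
$m_k$, where
\[
e_k=3p_k+\tfrac52q_k,\qquad m_k=13p_k+11q_k.
\]
All of them avoid abelian $4$-powers by Lemma~\ref{abelian}.

We have $48e_k-11m_k=p_k-q_k$. Also $p_{k+1}-q_{k+1}=2q_k-p_k$, so
$p_k<q_k$ implies $p_{k+1}>q_{k+1}$. Hence $e_k\ge11m_k/48$ for infinitely
many $k$, and $N(m)\ge2^{11m/48}$ for arbitrarily large $m$.

Now fix $n$. Cutting a word of such a length $m$ into pieces of length $n$
and a shorter remainder gives
\[
2^{11m/48}\le N(m)\le 2^nN(n)^{m/n}.
\]
Raising this to the power $n/m$ and letting $m\to\infty$ yields
$N(n)\ge2^{11n/48}$. Lastly, $\ln2>0.693$ gives $\frac{11}{48}\ln2>0.1588$,
and four terms of the exponential series give
\[
2^{11/48}>1+0.1588+0.0126+0.0006=1.172.\qedhere
\]
\end{proof}

\section{An open problem}

It is reported in~\cite{CMRS21} that a binary word avoiding both cubes and
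abelian $4$-powers has length at most $39$, so the exponent in
Theorem~\ref{main1} cannot be lowered. That finite check is separate from
the theorem, and we have neither used nor repeated it.

\begin{problem}
Find a short argument, without exhaustive search, showing that every
infinite cube-free binary word contains an abelian $4$-power.
\end{problem}

\end{document}
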